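\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\bF{\mathbb F}
\newcommand\bP{\mathbb P}
\newcommand\cK{\mathcal K}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Weight spectrum of the Grassmann code $C(3,7)$ without the classification of $3$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaipa and Pillai obtained the weight spectrum of the $q$-ary Grassmann code $C(3,7)$ from the Cohen--Helminck classification of alternating trilinear forms on $\bF_q^7$ and from Nogin's spectrum of $C(3,6)$. We give a short proof which uses neither result and is the same in every characteristic. If some contraction of a $3$-form has rank $2$, its weight can be read off from a $3$-form and a pencil of $2$-forms in four variables. If none has, a divisibility condition leaves only two possible weights. The multiplicities then follow by double counting. There are ten non-zero weights for $q\ge3$, and nine for $q=2$.
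\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $\bF$ be the field with $q$ elements, and let $G(\ell,m)$ be the set of $\ell$-dimensional subspaces of $\bF^m$. Choose a basis in each of these subspaces. Evaluating an alternating $\ell$-linear form (an \emph{$\ell$-form}) on all the chosen bases gives a word of length $|G(\ell,m)|$. These words make up the Grassmann code $C(\ell,m)$, introduced by Ryan \cite{Ryan} for $q=2$ and by Nogin \cite{Nogin} for all $q$.

Different forms give different words, so we identify codewords with $\ell$-forms, and the code has dimension $\binom m\ell$. The weight $\wt(\omega)$ is the number of members of $G(\ell,m)$ on which $\omega$ does not vanish identically. The \emph{spectrum} of the code lists the non-zero weights and the number of codewords of each weight.

Nogin found the spectra of $C(2,m)$ \cite{Nogin} and $C(3,6)$ \cite{Nogin2}, and Kaipa and Pillai \cite{KP} found that of $C(3,7)$. Their proof takes the $GL(7,\bF)$-orbits of $3$-forms and the sizes of these orbits from Cohen and Helminck \cite{Cohen}, whose work uses Galois cohomology and the exceptional group $G_2$. It takes the weights of the degenerate orbits from \cite{Nogin2}, and computes the other weights on explicit representatives. More recently, the second smallest weight of $C(\ell,m)$ was found by a combinatorial argument \cite{DD}, and the spectrum of the affine Grassmann code $C^{\mathbb A}(3,6)$ by a direct count \cite{SY}.

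We prove the theorem of Kaipa and Pillai (Theorem \ref{thm:main} below) without determining any orbit or stabilizer of a $3$-form on $\bF^7$. Apart from linear algebra, including Pfaffians, the only result we quote is Chevalley's theorem that a quadratic form in at least three variables over $\bF$ has a non-trivial zero \cite[Ch.~6]{LN}.

Our two preliminary facts are known, and we include their short proofs. The weight formula is that of \cite[Sec.~II]{KP}, with degenerate forms allowed. The quadric attached to a $3$-form on $\bF^7$ appears in \cite[Sec.~II]{KP} and, with its analogue in every odd dimension, in Draisma and Shaw \cite[Thm.~3.2]{DS}. Splitting a $3$-form along a vector, and reducing to a pencil of $2$-forms, are familiar devices in classification problems (see for example \cite{NR}). The sets of points that we count are described orbit by orbit, starting from the classification, in \cite{KP} and \cite{CG}. What we add is the divisibility argument, which settles the generic forms without exhibiting one, and the double count, which replaces the orbit sizes.

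Section \ref{sec:formula} expresses the weight of a $3$-form through the ranks of its contractions. Section \ref{sec:types} shows that these ranks can be distributed in only eleven ways. Section \ref{sec:spectrum} counts the forms with each distribution and deduces the spectrum.

\section{A formula for the weight in terms of ranks} \label{sec:formula}

Throughout, $V=\bF^7$ and $\theta_k=|\bP^k|=1+q+\dots+q^k$. For a $3$-form $\omega$ and a vector $v$, we write $\omega_v$ for the $2$-form $\omega(v,\cdot,\cdot)$. The \emph{radical} of a form is the subspace of vectors whose contraction with the form is zero. Note that $v\in\rad\omega_v$.

\begin{definition}
Let $\omega$ be a $3$-form on $V$. The \emph{rank} of a non-zero vector $v$, or of the point $[v]\in\bP V$, is the rank of $\omega_v$. For $k=0,2,4,6$, the number of points of rank $k$ is denoted by $n_k=n_k(\omega)$.
\end{definition}

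\subsection{The weight of a $3$-form}

\begin{proposition} \label{prop:weight}
For every $3$-form $\omega$ on $V$,
\begin{equation} \label{eq:weight}
\wt(\omega)=q^{12}+q^{10}+q^9+q^8+q^6-q^6d,\qquad
d=\frac{(q^2+1)\,n_0+n_2+q^4-q^{-2}n_6}{\theta_2}.
\end{equation}
Moreover $q^2d$ is an integer.
\end{proposition}

\begin{proof}
The triples with $\omega(v_1,v_2,v_3)\ne0$ are the ordered bases of the subspaces counted by $\wt(\omega)$. If $v_1$ has rank $k$, there are $q^7-q^{7-k}$ choices for $v_2$, and then $q^7-q^6$ for $v_3$. Hence
\[
q^3(q^3-1)(q^2-1)(q-1)\wt(\omega)=(q-1)\sum_k n_k\,(q^7-q^{7-k})(q^7-q^6),
\]
that is,
\[
\theta_2\wt(\omega)=q^8n_2+(q^8+q^6)n_4+(q^8+q^6+q^4)n_6 .
\]
Substitute $n_4=\theta_6-n_0-n_2-n_6$ and use
\[
(q^8+q^6)\theta_6+q^{10}=\theta_2\,(q^{12}+q^{10}+q^9+q^8+q^6)
\]
to get \eqref{eq:weight}. Both $q^4\cdot q^2d$ and $\theta_2\cdot q^2d$ are integers, and $\theta_2$ is prime to $q$. So $q^2d$ is an integer.
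\end{proof}

\subsection{The points of rank $6$}

\begin{proposition} \label{prop:quadric}
For every $3$-form on $V$, the integer $q^6-n_6$ is either $0$ or $\pm q^j$ with $j\ge0$.
\end{proposition}

\begin{proof}
Let $X=(X_1,\dots,X_7)$ be a vector of indeterminates, and let $M$ be the alternating matrix of $\omega_X$, so that $MX=0$. Let $p_i$ be $(-1)^i$ times the Pfaffian of $M$ with row and column $i$ deleted. The $p_i$ are cubic forms, and the row expansion of a Pfaffian gives $Mp=0$. A vector $v$ has rank $6$ exactly when $p(v)\neq0$.

If $p\ne0$, the kernel of $M$ over $\bF(X)$ is one-dimensional, so $p=QX$ for a rational function $Q$. Since $X_1Q$ and $X_2Q$ are cubic forms, $Q$ is a quadratic form. If $p=0$, put $Q=0$. In both cases $n_6$ is the number of points of $\bP V$ at which $Q\neq0$.

The rest is the standard count of points on a quadric. If a quadratic form $Q$ on $\bF^m$ has $N$ zeros, put $\delta(Q)=(N-q^{m-1})/(q-1)$. For our $Q$ this equals $q^6-n_6$. If $Q$ has a non-trivial zero, then in suitable coordinates one of the following holds.
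\begin{itemize}
\item $Q$ does not involve $X_1$. Then $N=qN'$, where $N'$ counts the zeros of $Q$ in the other $m-1$ variables.
\item $Q=X_1X_2+Q_1(X_2,\dots,X_m)$. Then $N=(q-1)q^{m-2}+qN'$, where $N'$ counts the zeros of $Q_1(0,X_3,\dots,X_m)$ in $m-2$ variables.
\end{itemize}
Either way $\delta(Q)=q\,\delta(Q')$ for a form $Q'$ in fewer variables. If $Q$ has no non-trivial zero, then $m=0,1$ or $2$ by Chevalley's theorem, and $\delta(Q)=q^{-1},0$ or $-1$ respectively. By induction $\delta(Q)$ is $0$ or $\pm q^j$, and $j\geq 0$ when $\delta(Q)$ is an integer.
\end{proof}

\section{Rank types of $3$-forms on $\bF^7$} \label{sec:types}

The \emph{type} of a $3$-form is the triple $(n_0,n_2,n_6)$. By Proposition \ref{prop:weight} it determines the weight. We shall see that non-zero forms have only eleven types, which we number to match the forms $\omega_1,\dots,\omega_{11}$ of \cite{KP}.

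\subsection{Forms without a point of rank $2$}

\begin{proposition} \label{prop:none}
If $\omega\ne0$ and $n_2=0$, then $(n_0,n_2,n_6)$ is $(1,0,0)$ or $(0,0,q^6)$. We call these types $5$ and $10$ respectively.
\end{proposition}

\begin{proof}
Suppose $n_0=0$. Then $q^2d=(q^6-n_6)/\theta_2$ is an integer. As $\theta_2$ divides no power of $q$, Proposition \ref{prop:quadric} forces $n_6=q^6$.

Suppose $n_0>0$, so that $R=\rad\omega$ is non-zero. For $v\notin R$, the radical of the non-zero form $\omega_v$ contains $R+\bF v$. Hence $n_6=0$. If $\dim R\ge3$, such a $v$ has rank $2$, contrary to assumption. If $\dim R=2$, then $n_0=q+1$ and $q^2d=q^2\theta_4/\theta_2$. This is not an integer, because $\theta_4=q^2\theta_2+q+1$. So $\dim R=1$ and $n_0=1$.
\end{proof}

\subsection{Forms with a point of rank $2$} \label{sec:setup}

Fix a non-zero vector $x$ and a $5$-dimensional subspace $K$ containing it. Choose decompositions $K=W\oplus\bF x$ and $V=T\oplus K$, and a basis $t_1,t_2$ of $T$. Thus $\dim W=4$. We consider the forms $\omega$ with $\rad\omega_x=K$. For these, $\omega_x$ is determined by the non-zero scalar $\omega(x,t_1,t_2)$. Giving such an $\omega$ is therefore the same as giving three independent pieces of data:
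\begin{itemize}
\item a linear functional $\lambda=\omega(t_1,t_2,\cdot)$ on $K$ with $\lambda(x)\ne0$;
\item a $3$-form $\gamma=\omega|_W$ on $W$;
\item a linear map $\beta:T\to\wedge^2W^*$, $t\mapsto\beta_t=\omega_t|_W$.
\end{itemize}
There are $(q-1)q^4$ choices for $\lambda$, and the type will turn out to depend only on $(\gamma,\beta)$.

Fix a non-zero $4$-form $\vol$ on $W$, and write $\gamma=\vol(r,\cdot,\cdot,\cdot)$ with $r\in W$. If $r$ and $w\in W$ are dependent, then $\gamma_w=0$. Otherwise $\gamma_w$ has rank $2$ and radical $\langle r,w\rangle$. A $2$-form $b$ on $W$ has rank $4$ exactly when its Pfaffian, computed in any basis, is non-zero:
\begin{equation} \label{eq:pf}
\Pf(b)=b_{12}b_{34}-b_{13}b_{24}+b_{14}b_{23}.
\end{equation}

\begin{lemma} \label{lem:rank}
Let $v=t+w+sx$ with $t\in T$, $w\in W$ and $s\in\bF$.
\begin{enumerate}
\item If $t\neq0$, the rank of $v$ is $2+\rank(\beta_t+\gamma_w)$.
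\item If $t=0$, $w\ne0$ and $\gamma_w=0$, the rank of $v$ is at most $4$. It is at most $2$ if and only if $w\in\rad\beta_y$ for some non-zero $y\in T$. It is $0$ if and only if $w\in\rad\beta_y$ for all $y\in T$ and $\lambda(v)=0$. The last equation holds for exactly one $s$.
\item If $t=0$ and $\gamma_w\ne0$, the rank of $v$ is $2$ or $4$. If $\beta_y(r,w)=0$ for all $y\in T$, it is $2$ for exactly one $s$. Otherwise it is $4$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=\omega_v$, and recall that $\omega(x,u,\cdot)=0$ for all $u\in K$.

1) Choose $y$ with $T=\langle t,y\rangle$. As $v\in\rad B$, we may compute the rank of $B$ on the complement $\langle x,y\rangle\oplus W$ of $\bF v$. We have $B(x,y)\ne0$ and $B(x,W)=0$. So $\langle x,y\rangle$ is non-degenerate, and its orthogonal complement is obtained by adding a suitable multiple of $x$ to each vector of $W$. This does not change the values of $B$, and $B|_W=\beta_t+\gamma_w$.

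In 2) and 3), the independent vectors $x$ and $v$ both lie in $\rad B$, so $\rank B\le4$. On $T\oplus W$ the form $B$ is given by
\[
B|_W=\gamma_w,\qquad B(y,u)=-\beta_y(w,u)\quad(y\in T,\ u\in W),\qquad B(t_1,t_2)=\lambda(v).
\]

2) Here $B|_W=0$, and the criterion for $B=0$ is immediate. If $w\in\rad\beta_y$ with $y\ne0$, then $B$ vanishes on the hyperplane $\bF y\oplus W$ of $T\oplus W$, so its rank is at most $2$. If there is no such $y$, the pairing $B:T\times W\to\bF$ has rank $2$, and so $B$ has rank $4$.

3) Let $U$ be a complement of $\langle r,w\rangle$ in $W$. Then $B$ is non-degenerate on the $2$-dimensional space $U$, so $B$ has rank $2$ if and only if it vanishes on $U^\perp$. Now $U^\perp=\langle x,v,r,t_1',t_2'\rangle$ with $t_i'\in t_i+U$. The $t_i'$ do not depend on $s$, because $U\subset K$. The only values to be examined are
\[
B(t_i',r)=\beta_{t_i}(r,w),\qquad B(t_1',t_2')=\omega(w,t_1',t_2')+s\,\lambda(x).
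\]
Since $\lambda(x)\neq0$, the claim follows.
\end{proof}

To count points, we fix a representative $t$ of each of the $q+1$ points of $\bP T$, and a representative $w$ of each point of $\bP W$. Then $\bP V$ consists of
\begin{itemize}
\item the $q^5$ points $[t+u]$, $u\in K$, \emph{over} each $[t]$;
\item the $q$ points $[w+sx]$, $s\in\bF$, \emph{over} each $[w]$;
\item the point $[x]$, which has rank $2$.
\end{itemize}
We abbreviate $D=(q^4-1)(q^3-1)$.

\begin{proposition} \label{prop:gamma}
For $\gamma\ne0$, put $\mu_t=\beta_t(r,\cdot)\in(W/\bF r)^*$, and let $\rho$ be the rank of the linear map $t\mapsto\mu_t$. The type of $\omega$, and the number of pairs $(\gamma,\beta)$ in each case, are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|ccc|c}
\rho&\text{type}&n_0&n_2&n_6&\text{number of pairs}\\ \hline
0&3&1&2q\theta_2&0&q^6(q^4-1)\\
1&6&0&1+2q+2q^2&q^6-q^5&q^6(q+1)D\\
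2&8&0&q+1&q^6-q^4&q^7(q^2-1)D
\end{array}
\]
\end{proposition}

\begin{proof}
The map $w\mapsto\gamma_w$ has kernel $\bF r$, and its image consists of the $q^3$ forms with $r$ in their radical. So over a given $[t]$, the form $\beta_t+\gamma_w$ runs $q^2$ times through the $q^3$ forms $b$ with $b(r,\cdot)=\mu_t$. If $\mu_t=0$, one of these is zero and none has rank $4$. If $\mu_t\ne0$, none is zero and $q^3-q^2$ have rank $4$. Indeed, with $r$ as first basis vector, \eqref{eq:pf} is then a non-zero linear function of the free entries $b_{34},b_{24},b_{23}$.

Let $z$ be the number of $[t]$ with $\mu_t=0$, so that $z=q+1,1,0$ for $\rho=0,1,2$. By Lemma \ref{lem:rank}, $n_6=(q+1-z)(q^5-q^4)$, and the points of rank at most $2$ are:
\begin{itemize}
\item $q^2z$ points over $\bP T$;
\item the $q$ points over $[r]$ if $\rho\le1$, and none of them if $\rho=2$;
\item one point over each $[w]\ne[r]$ killed by all the $\mu_t$, which gives $\theta_{3-\rho}-1$ points;
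\item the point $[x]$.
\end{itemize}
A point of rank $0$ occurs only when $\rho=0$, and then there is exactly one. This gives $n_0$ and $n_2$.

There are $q^4-1$ choices of $\gamma$. The numbers of linear maps $\mu:T\to(W/\bF r)^*$ of rank $0,1,2$ are $1$, $(q+1)(q^3-1)$ and $(q^3-1)(q^3-q)$. Each $\mu$ comes from $q^6$ maps $\beta$.
\end{proof}

Let $\cK\subset\bP(\wedge^2W^*)=\bP^5$ be the Klein quadric $\Pf=0$. Its points are the forms of rank $2$ up to scalars. They are determined by their radicals, so $|\cK|=|G(2,4)|=(q^2+1)\theta_2$.

\begin{proposition} \label{prop:pencil}
For $\gamma=0$, let $L\subset\bP^5$ be the projectivized image of $\beta$. The type of $\omega$, and the number of pairs $(0,\beta)$ in each case, are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|ccc|c}
L&\text{type}&n_0&n_2&n_6&\text{number of pairs}\\ \hline
\text{empty}&1&\theta_3&q^4\theta_2&0&1\\
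\text{point on }\cK&2&q+1&q^2\theta_3&0&(q^4-1)\theta_2\\
\text{point off }\cK&7&0&\theta_5&q^6&q^2(q^3-1)(q^2-1)\\
\text{line in }\cK&4&1&q\theta_2&0&q(q+1)D\\
\text{line, }|L\cap\cK|=2&6&0&1+2q+2q^2&q^6-q^5&\frac12q^5D\\
\text{line, }|L\cap\cK|=1&9&0&\theta_2&q^6&q^2(q^2-1)D\\
\text{line, }|L\cap\cK|=0&11&0&1&q^6+q^5&\frac12q^5(q^3-1)(q^2-1)(q-1)^2
\end{array}
\]
\end{proposition}

\begin{proof}
We begin with the lines through a point of $\cK$, which in a suitable basis is $e^1\wedge e^2$. They correspond to the points $[b]$ with $b_{12}=0$, and $\Pf(b+s\,e^1\wedge e^2)=\Pf(b)+s\,b_{34}$. The $q^4$ lines with $b_{34}\ne0$ meet $\cK$ in exactly one more point. Of the $\theta_3$ lines with $b_{34}=0$, the $(q+1)^2$ with $b_{13}b_{24}=b_{14}b_{23}$ lie in $\cK$, and the other $q^3-q$ meet $\cK$ nowhere else. For a line in $\cK$ we have $b=f\wedge g$ with $f\in\langle e^1,e^2\rangle$ and $g\in\langle e^3,e^4\rangle$. The line then consists of the forms $f\wedge h$, with $h$ in a $2$-dimensional space of functionals not containing $f$.

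It follows that $|\cK|(q+1)$ lines lie in $\cK$, that $\frac12|\cK|q^4$ meet it twice, and that $|\cK|(q^3-q)$ meet it once. Of the $|G(2,6)|=\theta_2(q^6+q^4+q^3+q^2+1)$ lines in $\bP^5$, this leaves $\frac12\theta_2q^4(q-1)^2$ which miss $\cK$. Each line arises from $q(q-1)(q^2-1)$ maps $\beta$, and each point from $q^2-1$ maps. As $|\cK|\,q(q-1)(q^2-1)=qD$ and $\theta_5-|\cK|=q^2(q^3-1)$, we obtain the last column.

Let $z_0$ and $z$ be the numbers of $[t]\in\bP T$ with $\beta_t=0$ and with $\Pf(\beta_t)=0$ respectively. Let $Y$ be the union, and $Y_0$ the intersection, of the sets $\bP(\rad\beta_t)$ for $t\ne0$. By parts 1) and 2) of Lemma \ref{lem:rank},
\[
n_0=|Y_0|,\qquad n_0+n_2=q^5z_0+q|Y|+1,\qquad n_6=q^5(q+1-z).
\]
In the first three rows $Y=\bP W$, and $(z_0,z,|Y_0|)$ equals $(q+1,q+1,\theta_3)$, $(1,q+1,q+1)$ and $(1,1,0)$ in turn. In the other rows $z_0=0$ and $z=|L\cap\cK|$. If $L\subset\cK$, the radicals of the forms $f\wedge h$ are the lines through one point of the plane $\bP(\ker f)$, so $|Y|=\theta_2$ and $|Y_0|=1$. If $L\not\subset\cK$, then $Y_0$ is empty, since a common radical vector would make $\Pf$ vanish on $L$. For the same reason the radicals of distinct points of $L\cap\cK$ are disjoint lines, so $|Y|=z(q+1)$. Substituting these values gives the table.
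\end{proof}

The two rows labelled $6$ give the same triple. Otherwise the triples in Propositions \ref{prop:none}, \ref{prop:gamma} and \ref{prop:pencil} are different for every $q$, as one sees from $n_0$ and $n_2$. Thus every non-zero $3$-form on $V$ has exactly one of the types $1,\dots,11$.

\section{Weights and multiplicities of $3$-forms on $\bF^7$} \label{sec:spectrum}

\begin{theorem} \label{thm:table}
The forms of type $i$ have weight $w_i$, and their number is $A_i=(q^7-1)(q^5-1)\,a_i$, where $w_i$ and $a_i$ are given below. The column $d_i$ records the value of $d$ in \eqref{eq:weight}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
i&d_i&w_i&a_i\\ \hline
1&q^4+q^3+q^2+1&q^{12}&(q^2-q+1)/(q-1)\\
2&q^3+q^2+1&q^{12}+q^{10}&q^2(q^4+q^2+1)(q^2+q+1)\\
3&q^2+q+1&q^{12}+q^{10}+q^9-q^7&\frac12q^9(q^3+1)(q^2+1)\\
4&q^2+1&q^{12}+q^{10}+q^9&q^4(q^6-1)(q^4-1)/(q-1)\\
5&q^2-q+1&q^{12}+q^{10}+q^9+q^7&\frac12q^9(q^3-1)(q^2-1)\\
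6&q+1&q^{12}+q^{10}+q^9+q^8-q^7&\frac12q^9(q^6-1)(q^2+q+1)(q^2+1)\\
7&q^3+1&q^{12}+q^{10}+q^8&q^6(q^3-1)\\
8&1&q^{12}+q^{10}+q^9+q^8&q^{11}(q^6-1)(q^3-1)(q^2+1)\\
9&1&q^{12}+q^{10}+q^9+q^8&q^6(q^6-1)(q^4-1)\\
10&0&q^{12}+q^{10}+q^9+q^8+q^6&q^{15}(q^4-1)(q^3-1)(q-1)\\
11&1-q&q^{12}+q^{10}+q^9+q^8+q^7&\frac12q^9(q^6-1)(q^3-1)(q-1)
\end{array}
\]
\end{theorem}

\begin{proof}
Substituting the eleven triples in \eqref{eq:weight} gives $d_i$ and $w_i$. To find $A_i$ we count in two ways the pairs $([x],\omega)$ in which $x$ has a prescribed rank for $\omega$. We write $n_k^{(i)}$ for the value of $n_k$ on type $i$.

\emph{Rank $2$.} Let $i\neq5,10$, and let $c_i$ be the number of pairs $(\gamma,\beta)$ giving type $i$. It is listed in Propositions \ref{prop:gamma} and \ref{prop:pencil}; for $i=6$ the two rows add up to $c_6=\frac12q^5D\,(1+2q+2q^2)$. In the notation of Section \ref{sec:setup}, there are $\theta_6$ choices of $[x]$, then $|G(4,6)|=(q^4+q^2+1)\theta_4$ choices of $K$, and $(q-1)q^4$ choices of $\lambda$. Therefore $n_2^{(i)}A_i=\theta_6\,(q^4+q^2+1)\theta_4\,(q-1)q^4c_i$, that is,
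\[
a_i=\frac{q^4(q^4+q^2+1)}{q-1}\cdot\frac{c_i}{n_2^{(i)}}.
\]
This gives all the $a_i$ except $a_5$ and $a_{10}$.

\emph{Rank $0$.} For fixed $x\ne0$, the linear map $\omega\mapsto\omega_x$ sends the $35$-dimensional space of $3$-forms onto the $15$-dimensional space of $2$-forms on $V/\bF x$. Its fibres have $q^{20}$ elements. Hence $\sum_in_0^{(i)}A_i=\theta_6(q^{20}-1)$, or
\[
(q-1)\bigl(\theta_3a_1+(q+1)a_2+a_4\bigr)+(q-1)(a_3+a_5)=q^{15}+q^{10}+q^5+1 .
\]
The first term is
\[
(q^3+1)(q^2+1)+q^2(q^6-1)\theta_2+q^4(q^6-1)(q^4-1)=q^{14}+q^9+q^5+1 .
\]
So $a_3+a_5=q^9(q^5+1)$, which gives $a_5$.

\emph{Rank $6$.} There are $(q^5-1)q^4(q^3-1)q^2(q-1)$ non-degenerate $2$-forms on the $6$-dimensional space $V/\bF x$, as one sees by splitting off one hyperbolic plane at a time. Multiplying by $\theta_6q^{20}$ gives $\sum_in_6^{(i)}A_i$, and hence
\[
\sum_{i=6}^{11}\frac{n_6^{(i)}a_i}{q^3-1}=q^{26}.
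\]
The terms $i=6$ and $i=11$ are $\frac12q^{14}(q^6-1)(q^2\pm1)$. Adding those with $i=7,8,9$, we get
\[
q^{16}(q^6-1)+q^{12}+q^{15}(q^6-1)(q^4-1)+q^{12}(q^3+1)(q^4-1)=q^{25}+q^{22}-q^{21}.
\]
So $q^6a_{10}/(q^3-1)=q^{26}-q^{25}-q^{22}+q^{21}=q^{21}(q^4-1)(q-1)$, which gives $a_{10}$.
\end{proof}

All the $A_i$ are positive, and for every $q$ we have
\[
d_{11}<d_{10}<d_9=d_8<d_6\le d_5<d_4<d_3<d_7<d_2<d_1,
\]
with $d_6=d_5$ exactly when $q=2$. This completes the determination of the spectrum.

\begin{theorem}[Kaipa and Pillai \cite{KP}] \label{thm:main}
For $q\ge3$ the code $C(3,7)$ has exactly ten non-zero weights, namely $w_1,\dots,w_8,w_{10},w_{11}$. The numbers of codewords with these weights are respectively
\[
A_1,\ \dots,\ A_7,\ A_8+A_9,\ A_{10},\ A_{11},
\]
where $w_i$ and $A_i$ are given in Theorem \ref{thm:table}. For $q=2$ the same holds, except that $w_5=w_6=5760$. There are then nine non-zero weights, and $A_5+A_6$ codewords have weight $5760$.
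\end{theorem}

\noindent\textbf{Remark:} In the notation of \cite{KP}, $w_i=\wt(\omega_i)$ and $A_i=(q-1)N_i$. The statement in the arXiv version of \cite{KP} calls the ten weights distinct without excluding $q=2$.

\section{Concluding remarks: Spectrum of $C(3,m)$, $m\neq7$}

The proof also yields Nogin's spectrum of $C(3,6)$. The forms on $V$ with a given point $[x]$ in their radical are the forms on $V/\bF x$. Counting ordered triples shows that the weight of such a form on $V$ is $q^3$ times its weight on $V/\bF x$. All points of $\bP V$ are equivalent under $GL(7,\bF)$, so $n_0^{(i)}A_i/\theta_6$ of these forms have type $i$. Thus $C(3,6)$ has the five non-zero weights $w_i/q^3$, $1\le i\le5$, with multiplicities $n_0^{(i)}A_i/\theta_6$.

We have neither proved nor used that two forms of the same type are projectively equivalent. That is a deeper fact, for which one still needs \cite{Cohen}. For $m>7$, part 1) of Lemma \ref{lem:rank} holds with the same proof. The treatment of forms without a point of rank $2$ does not carry over, since it depends on the points of less than maximal rank forming a quadric.

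\end{document}
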